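\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{idemthm*}{Idempotent Theorem}
\newtheorem*{factlem*}{Factorisation Lemma}
\theoremstyle{definition}
\newtheorem*{ex*}{Example}

\newcommand{\End}{\operatorname{End}}

\title[Idempotents for two-part permutation modules]
{A short proof of the Idempotent Theorem for two-part permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^\lambda$ be the permutation module of the symmetric group $\Sigma_r$
labelled by a two-part partition $\lambda$, over a field $K$ of characteristic
two. Doty, Erdmann and Henke determined the primitive idempotents of
$\End_{K\Sigma_r}(M^\lambda)$. We give a short self-contained proof of their
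theorem by showing that each of these idempotents is a single monomial in
divided powers. The two-part $2$-Kostka numbers, and the Young module belonging
to each idempotent, are obtained as consequences.
\end{abstract}
\maketitle

\section{Introduction}

The action of the symmetric group $\Sigma_r$ on the $k$-element subsets of
$\{1,\dots,r\}$ gives one of its most basic modules. Over a field $K$, and for
$2k\le r$, this is the permutation module $M^\lambda$ with $\lambda=(r-k,k)$. It
is a weight space of $E^{\otimes r}$, where $\dim E=2$, and so its endomorphism
ring
\[
S_K(\lambda)=\End_{K\Sigma_r}(M^\lambda)\simeq 1_\lambda S_K(2,r)1_\lambda
\]
is a centraliser subalgebra of a Schur algebra. The indecomposable summands of
$M^\lambda$ are Young modules, and to find the projections onto them is to find
the primitive idempotents of $S_K(\lambda)$.

In characteristic two these idempotents were found by Doty, Erdmann and Henke
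\cite{DEH}, as products with one factor for each binary digit. Their proof uses a
recursion for the squares of the generators, a study of the carries in a binary
addition, and two further inductions. Primitivity is then deduced from the known
$2$-Kostka numbers. Kochhar \cite{Ko} treated characteristic three along similar
lines.

In this paper we prove the theorem of \cite{DEH} without any of these steps. The
new point is that the idempotents have the closed form
\[
e_{m,g}=f^{(g)}e^{(g)}\cdot e^{(m+g)}f^{(m+g)},\qquad m=r-2k,
\]
where $e^{(a)}$ removes $a$ points from a subset and $f^{(a)}$ adds $a$ points.
In this form two different elements $e_{m,g}$ are easily seen to have product
zero. A one-line binomial identity shows that the $e_{m,g}$ add up to $1$, so they
are idempotents, and a look at lowest terms shows that they are primitive. The
only results quoted in the proof are Lucas' theorem and Vandermonde's identity.

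\section{Main Results}

\subsection{The $2$-Kostka numbers}
Throughout, $K$ has characteristic two, $\lambda=(r-k,k)$ and $m=r-2k\ge0$. Put
\[
B(m,g)=\tbinom{m+2g}{g},\qquad
G=\{g: 0\le g\le k,\ B(m,g)\text{ is odd}\}.
\]
The condition $g\le k$ is the same as $m+2g\le r$. Henke \cite{He}, building on
work of Klyachko and Donkin, proved that $M^\lambda$ is the direct sum of the
Young modules $Y^{(r-k+g,\,k-g)}$ with $g\in G$. We do not assume this; it is
recovered in Section~\ref{sec:young}.

\subsection{Notation}
For an integer $a\ge0$ let $a_0,a_1,\dots$ be its binary digits. We write
$i\subseteq n$ if $i_u\le n_u$ for all $u$, and we call $i$ and $a$
\emph{disjoint} if $i_ua_u=0$ for all $u$. Lucas' theorem says that $\binom ni$ is
odd if and only if $i\subseteq n$. Equivalently, $\binom{i+a}{i}$ is odd if and
only if $i$ and $a$ are disjoint. A binomial coefficient with negative lower entry
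is zero.

\subsection{The canonical basis}
Let $M_l$ be the $K$-space with basis the $l$-element subsets of $\{1,\dots,r\}$,
so that $M^\lambda=M_k$. For a subset $X$ and $a\ge 0$ define
\[
e^{(a)}X=\sum_{Y\subseteq X,\ |X\setminus Y|=a}Y,\qquad
f^{(a)}X=\sum_{Y\supseteq X,\ |Y\setminus X|=a}Y .
\]
These maps commute with $\Sigma_r$. Identify $X$ with the tensor in
$E^{\otimes r}$ that has the second basis vector of $E$ at the places in $X$ and
the first elsewhere. Then $e^{(a)}$ and $f^{(a)}$ are the usual divided powers of
$e,f\in\mathfrak{gl}_2$. Define elements of $S_K(\lambda)$ by
\[
b(i)=f^{(i)}e^{(i)}\big|_{M^\lambda},\qquad
c(a)=e^{(a)}f^{(a)}\big|_{M^\lambda}.
\]
The $b(i)$ are the elements so named in \cite{DEH}. Clearly $b(0)=1$, and $b(i)=0$
for $i>k$. We check in Section~\ref{sec:mult} that $b(0),\dots,b(k)$ is a basis of
$S_K(\lambda)$ and that this algebra is commutative.

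\subsection{The primitive idempotents}\label{sub:main}
When $B(m,g)$ is odd, define as in \cite{DEH}
\begin{equation}\label{eq:def}
e_{m,g}=\prod_{u:\ g_u=1}b(2^u)\prod_{u:\ g_u=0,\ (m+2g)_u=1}\bigl(1-b(2^u)\bigr).
\end{equation}
When $B(m,g)$ is even, put $e_{m,g}=0$. The result to be proved is the following.

\begin{idemthm*}[Doty, Erdmann and Henke]
The elements $e_{m,g}$ with $g\in G$ are pairwise orthogonal primitive idempotents
of $S_K(\lambda)$, and their sum is $1$.
\end{idemthm*}

We deduce it from two other expressions for the product \eqref{eq:def}.

\begin{factlem*}
For every $g\ge0$ we have
\[
e_{m,g}=\sum_{h}\tbinom{m+2g}{h}\tbinom hg\, b(h)=b(g)\,c(m+g).
\]
\end{factlem*}

The lemma and the theorem are proved in Section~\ref{sec:proofs}. Two consequences
of the lemma can be seen at once.
\begin{itemize}
\item[(i)] If $g\in G$, then $e_{m,g}$ is $b(g)$ plus a combination of the $b(h)$
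with $h>g$. In particular it is non-zero.
\item[(ii)] If $g\ne g'$, then $e_{m,g}\,e_{m,g'}=0$.
\end{itemize}

\begin{proof}[Proof of {\rm(ii)}]
Let $2^u$ be the largest power of two dividing $g-g'$. Then $g$ and $g'$ differ in
digit $u$, and so do $m+g$ and $m+g'$. Hence there are $i\in\{g,g'\}$ and
$a\in\{m+g,m+g'\}$ with $i_u=a_u=1$. By Lucas' theorem
$e^{(i)}e^{(a)}=\binom{i+a}{i}e^{(i+a)}=0$, and therefore
\[
b(i)\,c(a)=f^{(i)}e^{(i)}e^{(a)}f^{(a)}=0 .
\]
As $S_K(\lambda)$ is commutative, $b(i)c(a)$ is a factor of
$e_{m,g}\,e_{m,g'}=b(g)\,c(m+g)\,b(g')\,c(m+g')$.
\end{proof}

\begin{ex*}
For $\lambda=(4,3)$ we have $m=1$ and $G=\{0,1,3\}$. The idempotents are
\[
1+b(1)=c(1),\qquad b(1)+b(3)=b(1)c(2),\qquad b(3)=b(3)c(4).
\]
They are orthogonal because $b(1)c(1)=b(3)c(1)=b(3)c(2)=0$.
\end{ex*}

\subsection{Related constructions}
The first digit at which two labels differ is also used in \cite[\S2.4]{DEH}. There
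it leads to orthogonality only once the squares $b(2^u)^2$, and then the $e_{m,g}$
themselves, have been shown to be idempotent. Yoshii \cite{Y1,Y2}, extending work
of Seligman, constructs primitive idempotents in the hyperalgebras of the Frobenius
kernels of $\mathrm{SL}_2$ in every positive characteristic, by a recursion on
digits. For the first Frobenius kernel in characteristic two, two of his
idempotents are $fe$ and $ef$ times a weight idempotent. Our monomial may be viewed
as a version of these for all digits at once; as far as we know it has not been
observed before. For an algorithm that produces primitive idempotents from a table
of characters, in the setting of webs, see \cite[\S15G]{W}.

\section{Basis and multiplication in $S_K(\lambda)$}\label{sec:mult}

The material of this section is essentially known, and we include the proofs to
keep the paper self-contained. Directly from the definitions,
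\begin{equation}\label{eq:div}
e^{(a)}e^{(d)}=\tbinom{a+d}{a}e^{(a+d)},\qquad
f^{(a)}f^{(d)}=\tbinom{a+d}{a}f^{(a+d)}.
\end{equation}
The next lemma is Kostant's commutation formula; see \cite[\S26.2]{Hu}.

\begin{lem}\label{lem:comm}
On $M_l$ we have
\[
e^{(a)}f^{(d)}=\sum_{t=0}^{\min(a,d)}\tbinom{r-2l+a-d}{t}f^{(d-t)}e^{(a-t)}.
\]
\end{lem}

\begin{proof}
Let $|X|=l$, $|Y|=l+d-a$ and $s=|Y\setminus X|$. The coefficient of $Y$ in
$e^{(a)}f^{(d)}X$ counts the $(l+d)$-sets containing $X\cup Y$, so it is
$\binom{r-l-s}{d-s}$. The coefficient of $Y$ in $f^{(d-t)}e^{(a-t)}X$ counts the
$(l-a+t)$-subsets of $X\cap Y$, so it is $\binom{l+d-a-s}{d-s-t}$. This last number
vanishes for $t>\min(a,d)$, since $s\ge\max(0,d-a)$. The claim is now Vandermonde's
identity
\[
\tbinom{r-l-s}{d-s}=\sum_{t\ge0}\tbinom{r-2l+a-d}{t}\tbinom{l+d-a-s}{d-s-t}.
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:basis}
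The elements $b(0),\dots,b(k)$ form a basis of $S_K(\lambda)$.
\end{prop}

\begin{proof}
The orbits of $\Sigma_r$ on pairs $(X,Y)$ of $k$-sets are labelled by
$s=|Y\setminus X|\in\{0,\dots,k\}$, so $\dim S_K(\lambda)=k+1$. The coefficient of
$Y$ in $b(i)X$ counts the $(k-i)$-subsets of $X\cap Y$. It is $0$ for $s>i$ and $1$
for $s=i$. Hence $b(0),\dots,b(k)$ are linearly independent.
\end{proof}

\begin{prop}\label{prop:mult}
For $0\le i,j\le n$ we have, on $M^\lambda$,
\begin{equation}\label{eq:main}
f^{(i)}e^{(n-j)}f^{(n-i)}e^{(j)}
=\sum_{h=\max(i,j)}^{n}\tbinom hi\tbinom hj\tbinom{m+i+j}{n-h}\,b(h).
\end{equation}
\end{prop}

\begin{proof}
If $j>k$ then both sides are zero. Otherwise apply Lemma~\ref{lem:comm} with
$l=k-j$ to the two middle factors. The left side becomes
\[
\sum_t\tbinom{m+i+j}{t}\,f^{(i)}f^{(n-i-t)}\,e^{(n-j-t)}e^{(j)}.
\]
Now use \eqref{eq:div} and put $h=n-t$.
\end{proof}

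For $n=i+j$ the left side of \eqref{eq:main} is $b(i)b(j)$. This case is the
multiplication formula of \cite[Proposition 3.6]{DEH}, in the form given in
\cite[Lemma 1.1]{Ko}. Part (b) below corresponds to \cite[Lemma 3.7]{DEH}.

\begin{cor}\label{cor:mult}
\begin{itemize}
\item[(a)] The algebra $S_K(\lambda)$ is commutative.
\item[(b)] If $i$ and $j$ are disjoint, then $b(i)b(j)=b(i+j)$.
\item[(c)] For $\alpha,\beta\in K$ we have
\[
(\alpha\, b(g)+\cdots)(\beta\, b(g)+\cdots)=\alpha\beta\,B(m,g)\,b(g)+\cdots,
\]
where the dots stand for combinations of the $b(h)$ with $h>g$.
\end{itemize}
\end{cor}

\begin{proof}
Take $n=i+j$ in \eqref{eq:main}. The right side is symmetric in $i$ and $j$, which
gives (a). In (b), a non-zero term needs $i\subseteq h$ and $j\subseteq h$, which
forces $h=i+j$; the coefficient of this term is odd. Part (c) holds because only
$h\ge\max(i,j)$ occur, and the coefficient for $i=j=h=g$ is $B(m,g)$.
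\end{proof}

\section{The proofs of the Factorisation Lemma and the Idempotent Theorem}
\label{sec:proofs}

\subsection{Proof of the Factorisation Lemma}
Put $n=m+2g$. If $B(m,g)$ is odd, multiply out \eqref{eq:def} using
Corollary~\ref{cor:mult}(b). This gives
\[
e_{m,g}=\sum_{g\subseteq h\subseteq n}b(h).
\]
The same holds if $B(m,g)$ is even, as the sum is then empty. By Lucas' theorem
this is the first equality of the lemma.

For the second, use \eqref{eq:div} and then \eqref{eq:main} with $i=g$ and $j=0$:
\[
b(g)\,c(m+g)=\tbinom ng f^{(g)}e^{(n)}f^{(n-g)}
=\sum_{h=g}^n\tbinom ng\tbinom hg\tbinom{n-g}{n-h}\,b(h)
=\sum_{h=g}^n\tbinom nh\tbinom hg^{2}\,b(h).
\]
The last step is the identity $\binom ng\binom{n-g}{n-h}=\binom nh\binom hg$. Since
$\binom hg^2\equiv\binom hg$ modulo two, the lemma follows. \qed

\subsection{Proof of the Idempotent Theorem}
(a) We claim that $\sum_{g=0}^k e_{m,g}=1$. Let $0\le h\le k$. By the Factorisation
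Lemma, the coefficient of $b(h)$ in this sum is
$\sum_{g=0}^h\binom hg\binom{m+2g}{h}$. This is the coefficient of $z^h$ in
\[
\sum_{g=0}^h\tbinom hg(1+z)^{m+2g}=(1+z)^m\bigl(1+(1+z)^2\bigr)^h
=(1+z)^m z^{2h}\in K[z].
\]
It is $1$ for $h=0$ and $0$ for $h>0$, which proves the claim.

Multiplying the sum by $e_{m,g}$ and using (ii) of Section~\ref{sub:main}, we get
$e_{m,g}^2=e_{m,g}$. Together with (i), this shows that the $e_{m,g}$ with $g\in G$
are non-zero orthogonal idempotents with sum $1$.

\medskip
(b) We claim that they are primitive. Define the \emph{order} of a non-zero element
of $S_K(\lambda)$ to be the least $g$ for which $b(g)$ occurs in it. By
Corollary~\ref{cor:mult}(c), the order of a non-zero idempotent lies in $G$, and
two non-zero idempotents of the same order have non-zero product. So a family of
non-zero orthogonal idempotents has at most $|G|$ members. If some $e_{m,g}$ were
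not primitive, then splitting it would give such a family with $|G|+1$ members.
\qed

\section{The Young module belonging to an idempotent}\label{sec:young}

We finish with a short proof of the second result of Doty, Erdmann and Henke,
\cite[Theorem 7.1]{DEH}. For a two-part partition $\mu$, recall that the Young
module $Y^\mu$ is the indecomposable summand of $M^\mu$ containing the Specht module
$S^\mu$. We use the fact that $e^{(a)}S^\mu=0$ for all $a>0$, which is the easy
inclusion in the kernel intersection theorem \cite[17.18]{J1}. The maps $e^{(g)}$
and $f^{(g)}$ below are used in \cite[Proposition 7.2]{DEH} for $\mu=(r,0)$, to start
an induction on $r$. We apply them to all $\mu$ directly.

\begin{thm}\label{thm:young}
Let $g\in G$ and $\mu=(r-k+g,\,k-g)$. Then $e_{m,g}M^\lambda\simeq Y^\mu$.
\end{thm}

\begin{proof}
Let $v\in S^\mu\subseteq M_{k-g}$ and put $w=f^{(g)}v\in M^\lambda$. When
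Lemma~\ref{lem:comm} is applied to $e^{(a)}f^{(g)}v$, only a term with $t=a$ can
survive. Hence
\[
e^{(g)}w=B(m,g)\,v=v,\qquad e^{(a)}w=0\quad\text{for }a>g.
\]
So $b(g)w=w$, and $b(h)w=0$ for $h>g$. By (i) of Section~\ref{sub:main} we get
$e_{m,g}w=w$. Let $\pi:M^\mu\to Y^\mu$ be a projection. We have shown that the
composite
\[
Y^\mu\xrightarrow{\ e_{m,g}f^{(g)}\ }e_{m,g}M^\lambda
\xrightarrow{\ \pi e^{(g)}\ }Y^\mu
\]
is the identity on $S^\mu\neq0$. It is therefore not nilpotent, and by Fitting's
lemma it is an automorphism. Thus $Y^\mu$ is isomorphic to a summand of
$e_{m,g}M^\lambda$, which is indecomposable since $e_{m,g}$ is primitive.
\end{proof}

It follows that $M^\lambda\simeq\bigoplus_{g\in G}Y^{(r-k+g,\,k-g)}$. Young modules
with different labels are not isomorphic \cite{J2}. So by the Krull--Schmidt theorem
these are the only Young modules that are summands of $M^\lambda$, and each occurs
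once. This is Henke's theorem in characteristic two.

\end{document}
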